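\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm d}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Unique continuation of travel times]{Unique continuation of travel times on simple surfaces and applications to sparse seismic arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse problems, boundary rigidity, partial data, unique continuation, logarithmic integral, theoretical seismology.}
\subjclass[2020]{53C24, 53C65, 44A12, 86A22}

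\begin{document}

\begin{abstract}
We show that travel times on smooth simple surfaces have a unique continuation property like that of bounded holomorphic functions. Suppose that two simple metrics induce the same metric on the boundary and agree near a boundary arc. If the logarithm of their travel time discrepancy is not integrable over the arc, then the metrics are isometric. Hence the nonlinear travel time problem is uniquely solvable from any set of stations of positive measure in the arc, and even from certain convergent sequences of stations. For metrics of Gevrey class~$2$, data of infinite order at one station suffice. We also prove logarithmic stability, the corresponding theorem for ray transforms of tensor fields, and consequences for symmetric three-dimensional Earth models.
\end{abstract}

\maketitle

\section{Introduction}

In travel time tomography one tries to find a Riemannian metric from the distances between boundary points. A seismic array records only a part of these distances. One end of a ray can be anywhere, but the other end has to be at a station. Ilmavirta and M\"onkk\"onen~\cite{IM} called such measurements half-local data and asked whether they determine the interior. They answered the linearized question in a Euclidean background, for stations which fill an open set. They also pointed out that their method does not seem to survive the passage to curved backgrounds.

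We study the problem on surfaces, without linearizing it and without requiring the array to be open. Let $g_1$ and $g_2$ be smooth simple metrics on a disc $M$, and let $E\subset\partial M$ be a set of stations. Suppose that the medium is known near the stations and that lengths along $\partial M$ are known. If the travel times agree on $E\times\partial M$, must the metrics be isometric? How small can $E$ be?

We prove that any set of positive measure is enough, and so is the sequence of stations with coordinates $1/\log j$. Both facts come from one principle. By a classical theorem of Szeg\H{o} and F.~Riesz, the logarithm of the modulus of a nonzero bounded holomorphic function in the disc is integrable over the circle. We show that a nonzero difference of travel times has the same property as a function of the station. The metrics need not be analytic or close to each other.

The theorems are two-dimensional. We obtain three-dimensional results only under symmetry, and the half-local problem for general smooth metrics in dimension three is not settled here.

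\subsection{The main results}

Let $M$ be a smooth closed disc. A smooth metric on $M$ is \emph{simple} if $\partial M$ is strictly convex, all geodesics reach the boundary, and there are no conjugate points. An \emph{arc} is a closed interval of positive length in $\partial M$. For two metrics $g_1,g_2$ with distance functions $d_1,d_2$, the discrepancy at the station $x\in\partial M$ is
\[
\omega(x)=\max_{y\in\partial M}\abs{d_1(x,y)-d_2(x,y)}.
\]

\begin{theorem}\label{thm:main}
Let $g_1$ and $g_2$ be simple metrics on $M$ which induce the same metric on $\partial M$ and agree in a neighborhood of an arc $A$. If
\[
\int_A\log\omega(x)\,\der x=-\infty,
\]
then $d_1=d_2$ on $\partial M\times\partial M$. Consequently $g_2=\Psi^*g_1$ for a diffeomorphism $\Psi$ of $M$ which fixes every boundary point.
\end{theorem}

The theorem has a quantitative form which resembles Jensen's inequality. For a bounded measurable function $a\geq0$ on $A$ we write
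\[
\Lambda_A(a)=\int_A\log^+\frac1{a(x)}\,\der x\in[0,\infty].
\]
Negative powers of $\infty$ are understood to be zero.

\begin{theorem}\label{thm:stability}
Fix a simple metric $g_1$, an arc $A$ and a neighborhood $\Oc$ of $\partial M$. Let $\mathcal F$ be a set of simple metrics which equal $g_1$ in $\Oc$, and assume that $\mathcal F$ is compact in $C^\infty$. For every $k$ there is a constant $C_k$ such that
\[
\norm{d_1-d_2}_{C^1(\partial M\times\partial M)}\leq C_k\bigl(1+\Lambda_A(\omega)\bigr)^{-k}
\quad\text{for all } g_2\in\mathcal F.
\]
\end{theorem}

The same principle holds for the linearized problem. Denote by $If(x,\alpha)$ the integral of $f$ over the geodesic which leaves $x\in\partial M$ at the angle $\alpha$ to the inward normal, and put $\omega_f(x)=\sup_\alpha\abs{If(x,\alpha)}$.

\begin{theorem}\label{thm:linear}
Let $(M,g)$ be simple and let $f$ be a smooth symmetric tensor field of order $m\geq0$ which vanishes near an arc $A$. If $\Lambda_A(\omega_f)=\infty$, then $If=0$ on all geodesics. Consequently $f=0$ if $m=0$, and otherwise $f$ is the symmetrized covariant derivative of a smooth tensor field which vanishes on $\partial M$.
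\end{theorem}

The following corollaries describe arrays which suffice for uniqueness.

\begin{corollary}\label{cor:arrays}
Let $g_1$, $g_2$ and $A$ be as in the first sentence of theorem~\ref{thm:main}. Let $E\subset A$ be a set such that
\begin{equation}\label{eq:carleson}
\int_A\log\dist(x,E)\,\der x=-\infty.
\end{equation}
If $d_1=d_2$ on $E\times\partial M$, then the conclusion of theorem~\ref{thm:main} holds.
\end{corollary}

Condition~\eqref{eq:carleson} holds if and only if $\overline E$ has positive measure or the lengths $\ell_j$ of its complementary intervals satisfy $\sum_j\ell_j\log(1/\ell_j)=\infty$. For the sequence $1/\log j$ these lengths are comparable to $1/(j\log^2j)$, so the series diverges.

\begin{corollary}\label{cor:gevrey}
Let $g_1$, $g_2$ and $A$ be as in the first sentence of theorem~\ref{thm:main}. Assume that $M$ is the unit disc and that both metrics are of Gevrey class~$2$ in a neighborhood of $M$. Suppose that there is $x_0\in A$ such that $d_1(\cdot,y)-d_2(\cdot,y)$ vanishes to infinite order at $x_0$ along $\partial M$ for every $y\in\partial M$. Then the conclusion of theorem~\ref{thm:main} holds. In particular, it holds if $d_1=d_2$ on $E\times\partial M$ for some infinite set $E\subset A$.
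\end{corollary}

\begin{corollary}\label{cor:ball}
Let $B\subset\R^3$ be the closed unit ball and let $E\subset\partial B$ be a compact set of positive area.
\begin{enumerate}
\item[(a)] Let $c$ be a smooth radial wave speed such that $c^{-2}\der x^2$ is simple. If $f\in C^\infty(B)$ vanishes near $E$ and has zero integral over every maximal geodesic with an endpoint in $E$, then $f=0$.
\item[(b)] Let $c_1,c_2$ be smooth wave speeds which define simple metrics and are invariant under rotations about a common axis. If they agree on $\partial B$ and near $E$, and their travel times agree on $E\times\partial B$, then $c_1=c_2$.
\end{enumerate}
\end{corollary}

All these results are proved in section~\ref{sec:proofs}, and their hypotheses are examined in section~\ref{sec:discussion}.

\subsection{Applications}

In the idealized array of~\cite{IM} the stations cover a piece of the surface. Corollary~\ref{cor:arrays} allows the array to have gaps in every subinterval. It does not use linearization around a reference model, so the rays are unknown as well as the wave speed. Corollary~\ref{cor:ball}(a) is a linearized result for a spherically symmetric Earth with curved rays, a setting singled out in~\cite{IM}. It covers simple models but not those with conjugate points.

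Theorem~\ref{thm:stability} takes measurement errors into account. Consider isotropic media $g_j=c_j^{-2}\der x^2$ in the plane which satisfy its assumptions. Mukhometov's estimate~\cite{Mu} bounds $\norm{c_1^{-1}-c_2^{-1}}_{L^2}$ by a multiple of $\norm{d_1-d_2}_{H^1(\partial M\times\partial M)}$. If the travel times differ by at most $\varepsilon<1$ on $E\times\partial M$ for a measurable $E\subset A$, then $\Lambda_A(\omega)\geq\abs E\log(1/\varepsilon)$. Therefore
\[
\norm{c_1-c_2}_{L^2(M)}\leq C_k\bigl(1+\abs E\log(1/\varepsilon)\bigr)^{-k}.
\]
The array enters only through its measure. Similarly, exact agreement at $N$ equally spaced stations in $A$ gives $\omega\leq C/N$ on $A$, and hence an error $O((\log N)^{-k})$.

One can also read $g_1$ and $g_2$ as the metrics of two shear polarizations in a planar model with elliptic anisotropy. Then $\omega(x)$ is the largest splitting time seen at $x$. Under the assumptions of theorem~\ref{thm:main}, absence of splitting at a set of stations of positive measure in $A$ rules out splitting between any two boundary points.

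\subsection{Related results}

With full data, Michel's boundary rigidity problem~\cite{Mi} was solved for simple surfaces by Pestov and Uhlmann~\cite{PU}, and earlier for isotropic media by Mukhometov~\cite{Mu}. The kernel of the ray transform of tensor fields on simple surfaces was found by Paternain, Salo and Uhlmann~\cite{PSU-tensor}. We use these theorems as the last step. Our contribution is the passage from the array to the full data.

Most partial data theorems concern open sets of geodesics. They include the support theorem of Krishnan~\cite{Kr} for analytic simple metrics, and the local theorems of Uhlmann and Vasy~\cite{UV} and of Stefanov, Uhlmann and Vasy~\cite{SUV} in dimensions three and higher. Two recent preprints treat smooth surfaces. The first~\cite{TwoLocal} proves local injectivity modulo potentials near a strictly convex boundary point, as well as solenoidal injectivity on simple manifolds of every dimension. The second~\cite{Lens} treats local and global lens rigidity and tensor tomography on surfaces. We have seen these two preprints only in part and do not use them. Their methods may overlap with ours.

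Thin data sets are classical for linear problems on straight lines. Infinitely many point sources at a positive distance from a convex support suffice for the Euclidean X-ray transform~\cite{HSSW}. A set of directions of positive measure suffices for the planar attenuated transform~\cite{No}. The main theorem of~\cite{IM} needs only the infinite jet of the normal operator at one point, and corollary~\ref{cor:gevrey} is a nonlinear statement of the same type. We know of no earlier boundary rigidity theorem for arbitrary smooth simple surfaces from a nowhere dense set of stations. Boman's example~\cite{Bo} shows that smoothness of a weighted ray transform does not by itself give uniqueness, so the structure of the geodesic flow has to be used.

Several ingredients of the proof are borrowed. The Fourier analysis on the circle bundle is due to Guillemin and Kazhdan~\cite{GK}. Fiberwise holomorphic first integrals go back to~\cite{PU}, and their complex geometry is developed in~\cite{BP}. Holomorphic integrating factors were introduced on simple surfaces by Salo and Uhlmann~\cite{SU}. The idea of using such a factor to give a sign to the curvature term in the Pestov identity is from~\cite{PSU-conn,PSU-tensor}. Our choice of the factor follows the quenching functions of Carleman, Goluzin and Krylov~\cite{Ai}. Condition~\eqref{eq:carleson} comes from Carleson's work~\cite{Ca} on boundary zeros of holomorphic functions. The new step is to concentrate the factor on the rays through a thin array while keeping the sign of the curvature.

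\subsection{Organization of the paper}

Section~\ref{sec:main} derives the main results from three lemmas. Section~\ref{sec:background} collects the standard facts about simple surfaces which we need. The lemmas are proved in section~\ref{sec:lemmas}. In section~\ref{sec:sharp} we show that condition~\eqref{eq:carleson} is sharp for the central lemma.

\section{Proofs of the main results}\label{sec:main}

\subsection{An overview of the proof}

Take a first integral of $g_1$ whose Fourier series in the direction variable is one-sided, and differentiate it along the geodesics of $g_2$. The result $f$ again has a one-sided series. Its ray transform is small at the stations where the travel times nearly agree. This turns the nonlinear problem into a linear one with no error term.

To solve the linear problem we multiply the transport equation by a function $e^\varphi$ which is holomorphic in the direction variable. Its modulus is large on the rays where the data are small and equals one on the rays which miss the arc. The average of $\re\varphi$ over directions can be made subharmonic away from the arc. The energy estimate for the transport equation then holds with a constant independent of $\varphi$. Since $e^{-\varphi}$ is very small inside each disc of directions, $f$ is weakly close to a derivative along the flow. Thus its ray transform is small on all geodesics.

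The notation used below is explained in section~\ref{sec:background}.

\subsection{Auxiliary results}

Let $\Hc_m$ consist of those $f\in C^\infty(SM)$ whose Fourier components $f_k$ vanish unless $k\leq m$ and $k\equiv m\pmod 2$. It contains all smooth symmetric tensor fields of order $m$. The central result is the following.

\begin{lemma}\label{lem:central}
Let $(M,g)$ be simple, $m\geq0$, $\Oc$ a neighborhood of an arc $A$, and $Q\subset\partial_+SM$ compact. If $f\in\Hc_m$ vanishes over $\Oc$, then for every $k$
\[
\max_Q\abs{If}\leq C_k\bigl(1+\Lambda_A(\omega_f)\bigr)^{-k}.
\]
For fixed $m,A,\Oc,Q$ the constants are uniform when $g$ ranges over a $C^\infty$-compact set of simple metrics and $f$ over a bounded set in $C^\infty$.
\end{lemma}

The second lemma converts a large logarithmic integral into a weight.

\begin{lemma}\label{lem:weight}
Let $F$ be a $C^5$ function on $[-2,3]$ with values in a Banach space. There is a constant $C$, depending only on a bound for $\norm F_{C^5}$, with the following property. For every finite $L\leq\Lambda_{[0,1]}(\norm F)$ there are a nonnegative $h\in C_c^\infty((0,1))$ and a $1$-Lipschitz function $\delta\colon[-2,3]\to(0,1]$, equal to $1$ outside $(-1,2)$, such that
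\[
\int h\geq \frac LC-C,\qquad e^h\leq\frac2\delta,\qquad \abs{h'}\leq\frac C\delta,\qquad \abs{h''}\leq\frac C{\delta^2},\qquad \norm F+\norm{F'}\leq C\delta^3.
\]
\end{lemma}

The third lemma supplies enough first integrals. Let $\Gc$ be the manifold of unordered pairs of distinct boundary points, with the Hausdorff distance. We identify it with the set of unoriented maximal geodesics of positive length. An even first integral is then a smooth function on $\Gc$.

\begin{lemma}\label{lem:separate}
Let $(M,g)$ be simple and $R\subset\Gc$ compact. There are finitely many real even first integrals $\psi^1,\dots,\psi^N$ with $\psi^i_0=0$, and a constant $C$, such that
\[
\dist(\gamma,\gamma')\leq C\max_i\abs{\psi^i(\gamma)-\psi^i(\gamma')}\quad\text{for all }\gamma,\gamma'\in R.
\]
\end{lemma}

\subsection{Proofs of the results}\label{sec:proofs}

An index $j$ on $S_jM$, $X_j$ or $I_j$ refers to the metric $g_j$. We write $G=d_1-d_2$ on $\partial M\times\partial M$.

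\begin{proof}[Proof of theorem~\ref{thm:main}]
Our goal is to show that $G=0$. The isometry is then given by the theorem of Pestov and Uhlmann~\cite{PU}, which says that simple surfaces with equal boundary distances are isometric by a map fixing the boundary.

We first identify the two circle bundles. Let $T$ be the positive $g_1$-symmetric bundle map with $g_1(Tv,Tv)=g_2(v,v)$. The unit tangent $e$ of $\partial M$ is the same for both metrics, and $Te$ makes an acute angle with $e$. This signed angle is a smooth function on $\partial M$ which vanishes near $A$. Extend it to a smooth function on $M$ which vanishes near $A$. Let $\iota\colon S_2M\to S_1M$ be $T$ followed by the rotation through the opposite angle. Then $\iota$ commutes with rotations of the fibers and is the identity near $A$. On $\partial M$ it preserves the tangential and normal components of vectors.

Let $\psi$ be a real even first integral of $g_1$ with $\psi_0=0$. By lemma~\ref{lem:factor} it is the real part of a first integral $\varphi\in\Hc_0$ of $g_1$. Define
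\[
f=X_2(\varphi\circ\iota).
\]
Then $f$ belongs to the class $\Hc_1$ of $g_2$ and vanishes near $A$.

For distinct $x,y\in\partial M$ let $z_j^-$ and $z_j^+$ be the initial and final vectors of the $g_j$-geodesic from $x$ to $y$. Integration along the $g_2$-geodesic gives
\begin{equation}\label{eq:exact}
I_2f(z_2^-)=\varphi(\iota z_2^+)-\varphi(\iota z_2^-).
\end{equation}
The tangential components of $z_j^-$ and $z_j^+$ are $-\partial_xd_j$ and $\partial_yd_j$. The arcsine is H\"older continuous with exponent $1/2$, so the angle between $\iota z_2^\pm$ and $z_1^\pm$ is at most $C\abs{\nabla G(x,y)}^{1/2}$. Since $\varphi(z_1^+)=\varphi(z_1^-)$, we obtain
\begin{equation}\label{eq:small}
\omega_f(x)\leq C\sup_y\abs{\nabla G(x,y)}^{1/2},
\end{equation}
where $\omega_f$ is formed with $I_2$.

We claim that there are constants $c,C>0$ such that
\begin{equation}\label{eq:transfer}
\Lambda_A(\omega_f)\geq c\Lambda_A(\omega)-C.
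\end{equation}
By cutting $A$ into finitely many pieces, we may assume that $A=[0,1]$ in a coordinate proportional to arc length and that the metrics agree near $[-2,3]$. Then $G$ vanishes near the diagonal of $[-2,3]\times\partial M$, and hence it is smooth on this whole set. Put $F(x)=G(x,\cdot)\in C^1(\partial M)$. Interpolation between $C^0$ and $C^2$ gives $\norm{F(x)}\leq C\omega(x)^{1/2}$. For any finite $L\leq\Lambda_{[0,1]}(\norm F)$ take $h$ and $\delta$ from lemma~\ref{lem:weight}. By~\eqref{eq:small},
\[
\omega_f\leq C(\norm F+\norm{F'})^{1/2}\leq C\delta^{3/2}\leq Ce^{-h}.
\]
Taking logarithms, integrating and taking the supremum over $L$ proves~\eqref{eq:transfer}.

Our assumption says that $\Lambda_A(\omega)=\infty$. Lemma~\ref{lem:central} now gives $I_2f=0$ on all geodesics. Let $\gamma^\pm\in\Gc$ be the $g_1$-geodesic tangent to $\iota z_2^\pm$. The real part of~\eqref{eq:exact} shows that $\psi(\gamma^+)=\psi(\gamma^-)$. This holds for every admissible $\psi$, so $\gamma^+=\gamma^-$ by lemma~\ref{lem:separate}. One endpoint of $\gamma^-$ is $x$ and one endpoint of $\gamma^+$ is $y$. Thus $\gamma^-$ joins $x$ to $y$, which means that $\iota z_2^-=z_1^-$ and $\partial_xG(x,y)=0$. Since $G$ is continuous and vanishes on the diagonal, $G=0$.
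\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:stability}]
We follow the previous proof and keep track of the errors. Now we can take $\iota=T$, and the constants in~\eqref{eq:small} and~\eqref{eq:transfer} are uniform over $\mathcal F$ for each fixed $\psi$. There is $\varepsilon_0>0$ such that $G(x,y)=0$ whenever $\dist(x,y)\leq2\varepsilon_0$ and $g_2\in\mathcal F$.

Suppose that $\dist(x,y)\geq\varepsilon_0$. By compactness the vectors $z_2^\pm$ are uniformly transversal to the boundary. Hence $z_2^-$ lies in a fixed compact set $Q\subset\partial_+SM$, and $\gamma^\pm$ lie in a fixed compact set $R\subset\Gc$. Apply \eqref{eq:exact}, \eqref{eq:transfer} and lemma~\ref{lem:central} to each of the functions $\psi^i$ which lemma~\ref{lem:separate} provides for $g_1$ and $R$. This gives
\[
\dist(\gamma^-,\gamma^+)\leq\kappa\coloneqq C_k\bigl(1+\Lambda_A(\omega)\bigr)^{-k}.
\]
Write $\gamma^-=\{x,y'\}$. If $\kappa<\varepsilon_0/2$, the endpoint $y$ of $\gamma^+$ must be within distance $\kappa$ of $y'$. We have $\partial_xd_2(x,y)=\partial_xd_1(x,y')$ by the definition of $\gamma^-$. Since $d_1$ is smooth off the diagonal, $\abs{\partial_xG(x,y)}\leq C\kappa$. If $\kappa\geq\varepsilon_0/2$, the same bound follows from $\abs{\partial_xG}\leq2$. The bound for $\partial_yG$ follows by symmetry and the bound for $G$ by integration.
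\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:linear}]
The tensor field defines an element of $\Hc_m$, so $If=0$ by lemma~\ref{lem:central}. The stated description of the kernel of $I$ on a simple surface is the main theorem of~\cite{PSU-tensor}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:arrays}]
By the triangle inequality $\omega$ is Lipschitz. It vanishes on $E$, so $\omega(x)\leq C\dist(x,E)$ and theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:gevrey}]
Gevrey classes are preserved by flows of ordinary differential equations and by the inverse function theorem~\cite{Ko1,Ko2}. Hence $d_1$ and $d_2$ are of Gevrey class~$2$ off the diagonal. As $G$ vanishes near the diagonal over $A$, we have $\abs{\partial_x^jG}\leq C^{j+1}(j!)^2$ on $A\times\partial M$ in the angular coordinate. Taylor's formula at $x_0$ gives
\[
\omega(x)\leq\inf_jC\bigl(Cj\abs{x-x_0}\bigr)^j\leq C'e^{-c/\abs{x-x_0}}.
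\]
Thus $\int_A\log\omega=-\infty$. For the last claim take $x_0$ to be an accumulation point of $E$ and use Rolle's theorem.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:ball}]
Fix an axis through the origin. In case~(b) it is the axis of symmetry and in case~(a) it is arbitrary. By Fubini's theorem in spherical coordinates, some plane $P$ containing the axis meets $E$ in a set of positive length. The reflection in $P$ is an isometry of each metric in question. Therefore $P\cap B$ is a totally geodesic simple surface. Choose an arc $A$ of its boundary with $\abs{A\cap E}>0$, so short that $f=0$ or $c_1=c_2$ near $A$.

In case~(a), theorem~\ref{thm:linear} gives $f=0$ on $P\cap B$ and in particular on the axis. Since the axis was arbitrary, $f=0$. In case~(b), theorem~\ref{thm:main} gives a boundary-fixing isometry of the two metrics on the disc $P\cap B$. It is a conformal map of the disc, so it is the identity. Hence $c_1=c_2$ on $P\cap B$, and by symmetry on $B$.
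\end{proof}

\subsection{Discussion of assumptions and methods}\label{sec:discussion}

Agreement of the metrics near $A$ corresponds to the assumption in~\cite[Theorem~1.2]{IM} that the unknown function vanishes on the set which the lines meet. We need it because we make the weight subharmonic only at a positive distance from the stations. For open Euclidean arrays the assumption is removed in~\cite{IM} by Helgason's support theorem. We do not remove it for thin arrays. Equality of the induced boundary metrics is used to make $\iota$ preserve tangential components.

The absence of conjugate points has three roles. It makes the index form nonnegative, it makes the angle at a station a smooth function without critical points, and it provides the first integrals of lemma~\ref{lem:separate}. The dimension is essential to the method, since one-sided Fourier series require the directions to form a circle. Our theorems concern the ray transform itself, and we make no claim about the unique continuation of its normal operator.

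Condition~\eqref{eq:carleson} cannot be weakened for the class $\Hc_m$, as section~\ref{sec:sharp} shows. The examples there are not tensor fields. We do not know whether every set which fails~\eqref{eq:carleson} admits two non-isometric metrics with equal data.

\section{Integral geometry on simple surfaces}\label{sec:background}

The facts in this section are known. A general reference is~\cite{PSU-book}.

\subsection{The ray transform and first integrals}

Let $(M,g)$ be simple. Any two points are joined by a unique geodesic. It is minimizing and depends smoothly on the points as long as they are distinct. The surface is contained in the interior of a larger simple surface.

Let $SM$ be the unit circle bundle and $X$ the geodesic vector field. We denote by $\partial_+SM$ the set of strictly inward unit vectors at the boundary. It has the coordinates $(x,\alpha)$, where $x$ is arc length and $\abs\alpha<\pi/2$. For $f\in C^\infty(SM)$ the ray transform $If(x,\alpha)$ is the integral of $f$ over the orbit starting at $(x,\alpha)$. Santal\'o's formula states that
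\begin{equation}\label{eq:santalo}
\int_{SM}f=\int_{\partial_+SM}If\,\cos\alpha\,\der x\,\der\alpha.
\end{equation}
Norms of functions on $SM$ are $L^2$ norms unless otherwise indicated.

A \emph{first integral} is a function $\zeta\in C^\infty(SM)$ with $X\zeta=0$. Every function in $C_c^\infty(\partial_+SM)$ extends to a first integral. We write $\zeta_0$ for the average of $\zeta$ over the fibers.

\begin{lemma}[{Pestov and Uhlmann \cite[Theorem 1.4]{PU}}]\label{lem:PU}
For every $\sigma\in C^\infty(M)$ there is a first integral $\zeta$ with $\zeta_0=\sigma$.
\end{lemma}

For real $\sigma$ we can replace $\zeta$ by the even part of its real part. Let $K$ be the Gaussian curvature.

\begin{lemma}\label{lem:index}
If $a\in C^\infty(SM)$ is real and $Z\in C^\infty(SM)$ vanishes on $\partial SM$, then $\int_{SM}K\abs Z^2\leq\norm{(X+ia)Z}^2$.
\end{lemma}

Indeed, on each geodesic the term $ia$ is removed by a factor of modulus one, and the index form is nonnegative. One then integrates with~\eqref{eq:santalo}.

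\subsection{Fourier series in the direction variable}

Fix an orientation and let $V$ generate the rotations of the fibers. A smooth function on $SM$ decomposes as $u=\sum_ku_k$ with $Vu_k=iku_k$, and the series converges in $C^\infty$. We call $k$ the degree of $u_k$. One has $X=\eta_++\eta_-$, where $\eta_\pm=\frac12(X\mp i[V,X])$ changes the degree by $\pm1$. The formal adjoint of $\eta_+$ is $-\eta_-$, and
\begin{equation}\label{eq:GK}
[\eta_+,\eta_-]u_k=-\tfrac k2Ku_k,\qquad \eta_+\eta_-\sigma=\eta_-\eta_+\sigma=\tfrac14\Delta\sigma\quad\text{for }\sigma\in C^\infty(M).
\end{equation}
Here $\Delta$ is the divergence of the gradient.

Let $\vartheta$ be an angle on a fiber. On that fiber an element of $\Hc_m$ is $e^{im\vartheta}$ times a function of $z=e^{-i\vartheta}$ which extends holomorphically to $\abs z<1$. Thus $\Hc_m\Hc_l\subset\Hc_{m+l}$, and $e^{\pm\varphi}\in\Hc_0$ if $\varphi\in\Hc_0$. Also $X\Hc_m\subset\Hc_{m+1}$.

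\begin{lemma}\label{lem:factor}
Let $\psi$ be a real even first integral and $\varphi=\psi_0+2\sum_{k<0}\psi_k$. Then $\varphi\in\Hc_0$, $\re\varphi=\psi$ and $X\varphi=(\eta_+-\eta_-)\psi_0$.
\end{lemma}

This follows at once from $\psi_{-k}=\overline{\psi_k}$ and $\eta_+\psi_{k-1}+\eta_-\psi_{k+1}=0$.

\section{Proofs of lemmas~\ref{lem:central}--\ref{lem:separate}}\label{sec:lemmas}

\subsection{The weight on the boundary}

\begin{proof}[Proof of lemma~\ref{lem:weight}]
Let $\mathcal T$ be the family of closed dyadic intervals $J\subset[0,1]$ with $\max_J\norm F\leq\abs J^4$. We first show that
\begin{equation}\label{eq:tree}
\Lambda_{[0,1]}(\norm F)\leq C\Bigl(1+\sum_{J\in\mathcal T}\abs J\Bigr).
\end{equation}
Let $J\notin\mathcal T$ be dyadic and put $S=\{x\in J:\norm{F(x)}\leq\abs J^5\}$. Choose $x_0\in J$ and a real linear functional $\ell$ of norm one with $\ell F(x_0)>\abs J^4$. The Taylor polynomial $P$ of degree four of $\ell F$ at $x_0$ satisfies $\abs P\leq C\abs J^5$ on $S$. If $\abs S>0$, the Remez inequality
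\[
\max_J\abs P\leq(4\abs J/\abs S)^4\max_S\abs P
\]
gives $\abs S\leq C\abs J^{5/4}$. Consequently, for every $j\geq0$,
\[
\abs{\{x\in[0,1]:\norm{F(x)}\leq2^{-5j}\}}\leq C2^{-j/4}+\sum_{J\in\mathcal T,\ \abs J=2^{-j}}\abs J.
\]
Summation over $j$ proves~\eqref{eq:tree}.

Choose a finite family $\mathcal T'\subset\mathcal T$ of total length at least $L/C-2$. Fix a nonzero $\chi\in C_c^\infty((0,1))$ with $0\leq\chi\leq1/2$, and let $\chi_J$ be its affine copy on $J$. Define
\[
h=\sum_{J\in\mathcal T'}\chi_J,\qquad \delta(x)=\min\Bigl(1,\ \min_{J\in\mathcal T'}\bigl(\abs J+\dist(x,J)\bigr)\Bigr),
\]
with $h=0$ and $\delta=1$ if $\mathcal T'$ is empty. The lower bound for $\int h$ is clear. Suppose that the shortest interval of $\mathcal T'$ with $x$ in its interior has length $2^{-j}$. Then $\delta(x)\leq2^{-j}$, $h(x)\leq(j+1)/2$ and $\abs{h^{(i)}(x)}\leq C2^{ij}$ for $i=1,2$. If there is no such interval, $h$ vanishes near $x$. This proves the pointwise bounds for $h$.

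The last bound is trivial where $\delta=1$. Otherwise let $J$ attain the minimum in the definition of $\delta(x)$, and let $x_0$ be the point of $J$ nearest to $x$. The cubic Taylor polynomial of $F$ at $x_0$ has norm at most $C\abs J^4$ on $J$. Its coefficients therefore satisfy $\norm{F^{(i)}(x_0)}\leq C\abs J^{4-i}$ for $i\leq3$. Both $\abs J$ and $\abs{x-x_0}$ are at most $\delta(x)$. Taylor's formula gives $\norm{F(x)}\leq C\delta(x)^4$ and $\norm{F'(x)}\leq C\delta(x)^3$.
\end{proof}

\subsection{An energy estimate}

For a real function $\sigma\in C^\infty(M)$ put
\[
D_\pm=\eta_\pm\mp(\eta_\pm\sigma),\qquad D=D_++D_-.
\]
The function $D-X$ is purely imaginary, and the formal adjoint of $D_+$ is $-D_-$. The next lemma is a form of the Pestov estimate with a connection~\cite{PSU-conn,PSU-tensor}. We include the proof because the constant must be independent of $\sigma$.

\begin{lemma}\label{lem:energy}
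Let $m\geq0$. Suppose that $w\in C^\infty(SM)$ vanishes on $\partial SM$ and has only components of degree $k\equiv m+1\pmod2$. Assume that $\Delta\sigma\geq mK$ on the projection of the support of $w$. Then $W=\sum_{k>m}w_k$ satisfies
\[
\norm{DW}^2\leq\sum_{j>m}j^2\norm{(Dw)_j}^2.
\]
\end{lemma}

\begin{proof}
Integration by parts and~\eqref{eq:GK} give
\[
\norm{D_+w_k}^2-\norm{D_-w_k}^2=\frac12\int_{SM}(\Delta\sigma-kK)\abs{w_k}^2.
\]
Multiply by $2(k-m)$ and sum over $k>m$. With $Z=\sum_{k>m}(k-m)w_k$, the assumption on $\sigma$ and lemma~\ref{lem:index} yield
\begin{equation}\label{eq:pestov}
\sum_{k>m}2(k-m)\bigl(\norm{D_+w_k}^2-\norm{D_-w_k}^2\bigr)\geq-\int_{SM}K\abs Z^2\geq-\norm{DZ}^2.
\end{equation}
For $j=m+2,m+4,\dots$ put $n_j=j-m$, $a_j=D_+w_{j-1}$ and $b_j=D_-w_{j+1}$. The components of $DW$ and $DZ$ of degree $m$ are both $D_-w_{m+1}$. Their components of degree $j$ are $a_j+b_j=(Dw)_j$ and $(n_j-1)a_j+(n_j+1)b_j$, respectively. They have no other components. The identity
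\[
\norm{(n-1)a+(n+1)b}^2+2(n-1)\norm a^2-2(n+1)\norm b^2=(n^2-1)\norm{a+b}^2
\]
turns~\eqref{eq:pestov} into
\[
\norm{D_-w_{m+1}}^2\leq\sum_j(n_j^2-1)\norm{(Dw)_j}^2.
\]
Add $\sum_j\norm{(Dw)_j}^2$ to both sides and use $n_j\leq j$.
\end{proof}

\subsection{Continuation from the array}

\begin{proof}[Proof of lemma~\ref{lem:central}]
We will write $f$ as a derivative along the flow plus a weakly small remainder. The constants $c,C>0$ below have the uniformity stated in the lemma. In particular, they do not depend on $L$, $h$ or $\delta$.

\emph{Step 1: geometry.}
Choose a small $\rho>0$ such that $\Oc$ contains all points within distance $6\rho$ of $A$. Cut $A$ into a fixed number of equal arcs of length $\ell\leq\rho/8$, and replace $A$ by the one on which $\Lambda(\omega_f)$ is largest. Use a coordinate $x$ proportional to arc length in which $A=[0,1]$. Let $p$ be the point $x=0$ and put
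\[
A'=[-2,3]\subset B(p,\rho/2),\qquad M_0=M\setminus B(p,\rho).
\]
Then $f$ is supported over the compact set $M_0$. A geodesic with both ends in $A'$ has length less than $\rho$, so it does not meet $M_0$.

For $x\in A'$ and $y\in M_0$, let $\alpha(x,y)$ be the initial angle and $v(x,y)\in S_yM$ the final direction of the geodesic from $x$ to $y$. These are smooth, and $\abs\alpha<\alpha_0$ for some $\alpha_0<\pi/2$. Let $Y(x,y)>0$ be the length at $y$ of the normal Jacobi field which vanishes at $x$ and has unit derivative there. It is symmetric in $x$ and $y$, and
\begin{equation}\label{eq:jacobi}
\abs{\nabla_y\alpha}=\frac1Y,\qquad \abs{\partial_xv}=\frac{\ell\cos\alpha}Y.
\end{equation}
Both quantities are bounded above and below by positive constants. Thus $x\mapsto v(x,y)$ and $x\mapsto-v(x,y)$ parametrize two disjoint arcs of $S_yM$, with uniform bounds for the parametrizations and their inverses.

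\emph{Step 2: the integrating factor.}
For $x\in A'$ the function $F(x)=If(x,\cdot)$ is supported in $[-\alpha_0,\alpha_0]$. We view $F$ as a smooth function with values in $C^1([-\pi/2,\pi/2])$. Interpolation gives $\norm F\leq C\omega_f^{1/2}$. Fix a finite $L\leq\Lambda_{[0,1]}(\norm F)$, take $h$ and $\delta$ from lemma~\ref{lem:weight}, and put $\mu=\int h$. Since $\mu\geq L/C-C$, it is enough to prove
\begin{equation}\label{eq:goal}
\max_Q\abs{If}\leq C_k\mu^{-k}
\end{equation}
for all $k$ whenever $\mu$ exceeds a fixed constant.

Choose $b\in C_c^\infty((-\pi/2,\pi/2))$ with $0\leq b\leq1$ and $b(\alpha)=e^{\lambda(\alpha-\pi)}$ for $\abs\alpha\leq\alpha_0$. The number $\lambda\geq1$ is fixed below. Let $\psi^+$ be the first integral with initial values $h(x)b(\alpha)$, and put
\[
\psi(y,v)=\psi^+(y,v)+\psi^+(y,-v),\qquad\sigma=\psi_0.
\]
Near $M_0$ a change of variables gives
\[
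\sigma(y)=\frac1\pi\int h(x)\,e^{\lambda(\alpha(x,y)-\pi)}\abs{\partial_xv(x,y)}\,\der x.
\]
We have
\[
\Delta_y\bigl(e^{\lambda\alpha}\abs{\partial_xv}\bigr)=e^{\lambda\alpha}\bigl(\lambda^2\abs{\nabla_y\alpha}^2\abs{\partial_xv}+O(\lambda)\bigr).
\]
By~\eqref{eq:jacobi} we can fix $\lambda$, independently of $h$, so that this is bounded below by a positive constant on $A'\times M_0$. Since $h\geq0$, it follows that
\begin{equation}\label{eq:sigma}
c\mu\leq\sigma\leq C\mu\quad\text{and}\quad\Delta\sigma\geq c\mu\quad\text{on }M_0.
\end{equation}
We assume from now on that $\mu\geq1$ is so large that $\Delta\sigma\geq mK$ on $M_0$. Let $\varphi\in\Hc_0$ be associated with $\psi$ as in lemma~\ref{lem:factor}. Then $D=X-X\varphi=e^\varphi Xe^{-\varphi}$.

We regard $\delta$ as a function on $SM$ over $M_0$. Its value is $\delta(x)$ at $\pm v(x,y)$ and $1$ in all other directions. It is uniformly Lipschitz on the fibers. The bounds for $h$ give
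\[
0\leq\psi\leq e^\psi\leq2/\delta,\qquad\abs{V\psi}\leq C/\delta,\qquad\abs{V^2\psi}\leq C/\delta^2.
\]
On each fiber $V\varphi=V\psi-i\sum_k\abs k\psi_k$, and
\[
\sum_k\abs k\psi_k(\vartheta)=\frac1{4\pi}\int_0^\pi\frac{2\psi(\vartheta)-\psi(\vartheta+\tau)-\psi(\vartheta-\tau)}{\sin^2(\tau/2)}\,\der\tau.
\]
Split the integral at $\tau=c\delta(\vartheta)$, with $c$ so small that $\delta(\vartheta\pm\tau)\geq\delta(\vartheta)/2$ in the first part. That part is at most $C/\delta$ by the bound for $V^2\psi$. The second part is at most $C\psi/\delta+C\sigma/\delta^2$. Hence, over $M_0$,
\begin{equation}\label{eq:phi}
\abs{e^\varphi}\leq2/\delta,\qquad\abs{V\varphi}\leq C\mu/\delta^2.
\end{equation}

\emph{Step 3: an approximate primitive.}
On a geodesic starting from $x\in A'$, let $t$ be the elapsed time and $u$ the integral of $f$ up to time $t$. Note that $f=0$ for $t\leq4\rho$. Choose $\chi\in C_c^\infty((-2,3))$ equal to $1$ on $[-1,2]$. Choose a smooth $\beta$ with $\beta(t)=0$ for $t\leq2\rho$ and $\beta(t)=1$ for $t\geq3\rho$. Define
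\[
U^+=\chi(x)\bigl(u-\beta(t)If(x,\alpha)\bigr),
\]
and extend it by zero to the other geodesics. It vanishes for $\abs\alpha\geq\alpha_0$, so it is smooth on $SM$. It vanishes for $t\leq2\rho$, so it is supported over $M_0$. It also vanishes at the exit point of each geodesic, because there $u=If$ and either $\beta=1$ or $If=0$. Put
\[
U(y,v)=U^+(y,v)-(-1)^mU^+(y,-v),\qquad s=f-XU.
\]
Both functions are supported over $M_0$. The function $U$ vanishes on $\partial SM$ and has the parity of $m+1$, while $s$ has the parity of $m$.

Consider the direction $v(x,y)$ with $y\in M_0$ and $x\in(-1,2)$. The other end of this geodesic is not in $A'$. Therefore $U=U^+$ nearby and $s=\beta'(t)If(x,\alpha)$. The last bound of lemma~\ref{lem:weight} now gives
\begin{equation}\label{eq:s}
\abs s+\abs{Vs}\leq C\delta^3
\end{equation}
in these directions, and by parity in the opposite ones. In all remaining directions $\delta=1$, so~\eqref{eq:s} holds everywhere over $M_0$. Together with~\eqref{eq:phi} it yields
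\begin{equation}\label{eq:source}
\norm{e^\varphi s}+\norm{V(e^\varphi s)}\leq C\mu.
\end{equation}

\emph{Step 4: removing the high degrees.}
Let $w=e^\varphi U$ and $W=\sum_{k>m}w_k$. Then $Dw=e^\varphi f-e^\varphi s$, and $e^\varphi f\in\Hc_m$ has no components of degree above $m$. Lemma~\ref{lem:energy} and~\eqref{eq:source} give $\norm{DW}\leq C\mu$. The function $\tilde u=e^{-\varphi}(w-W)$ belongs to $\Hc_{m-1}$ and vanishes on $\partial SM$. Hence
\[
q\coloneqq e^\varphi(f-X\tilde u)=e^\varphi s+DW
\]
belongs to $\Hc_m$ and is supported over $M_0$. We have obtained
\begin{equation}\label{eq:decomposition}
f=X\tilde u+e^{-\varphi}q,\qquad\norm q\leq C\mu.
\end{equation}

On a fiber over $M_0$, extend $\varphi$ and $e^{-im\vartheta}q$ holomorphically to $\abs z<1$. The real part of $\varphi$ is the Poisson integral of $\psi\geq0$. By~\eqref{eq:sigma} it is at least $c\mu(1-r)$ on $\abs z=r$. Cauchy's formula on this circle, followed by integration over $M_0$, shows that
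\[
\norm{(e^{-\varphi}q)_{m-j}}\leq r^{-j}e^{-c\mu(1-r)}\norm q\qquad(j\geq0).
\]
With $1-r=1/(j+2)$ we have $r^{-j}\leq e$, and therefore for every $k$
\begin{equation}\label{eq:modes}
\norm{(e^{-\varphi}q)_{m-j}}\leq C\mu e^{-c\mu/(j+2)}\leq C_k(j+2)^{k+1}\mu^{-k}.
\end{equation}

\emph{Step 5: testing against first integrals.}
If $\zeta$ is a first integral, then $\int_{SM}\zeta X\tilde u=0$. Its components satisfy $\norm{\zeta_l}\leq C_k(1+\abs l)^{-k-3}\norm\zeta_{C^{k+3}}$. From \eqref{eq:santalo}, \eqref{eq:decomposition} and~\eqref{eq:modes} we get
\[
\Bigl|\int_{\partial_+SM}If\,\zeta\cos\alpha\,\der x\,\der\alpha\Bigr|\leq C_k\mu^{-k}\norm\zeta_{C^{k+3}(SM)},
\]
where $x$ is again arc length. Choose $\phi\in C_c^\infty(\R^2)$ with integral one and with vanishing moments of orders $1,\dots,k-1$. For $\xi_0\in Q$ and small $\varepsilon$, let $\zeta$ have the initial values
\[
\zeta(\xi)=\frac{\phi((\xi-\xi_0)/\varepsilon)}{\varepsilon^2\cos\alpha},\qquad\xi=(x,\alpha).
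\]
Then $\norm\zeta_{C^{k+3}}\leq C_k\varepsilon^{-k-5}$, and the integral above differs from $If(\xi_0)$ by at most $C_k\varepsilon^k$. Taking $\varepsilon=\mu^{-1/2}$ gives $\abs{If(\xi_0)}\leq C_k\mu^{-(k-5)/2}$. Since $k$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

\subsection{Separating geodesics}

\begin{proof}[Proof of lemma~\ref{lem:separate}]
Let $\mathcal N$ be the space of real even first integrals with zero fiber average. By compactness of $R\times R$, it is enough to show that $\mathcal N$ separates the points of $\Gc$ and contains local coordinates near each point.

Fix $\gamma_0\in\Gc$ and a simple surface $\widetilde M$ which contains $M$ in its interior. Orient the geodesics near $\gamma_0$ continuously and extend them to $\widetilde M$. Their two endpoints on $\partial\widetilde M$ give local coordinates $\theta^1,\theta^2$ on $\Gc$, which we take to vanish at $\gamma_0$. Let $\chi$ be a cutoff function in this chart which equals $1$ near $\gamma_0$. The functions
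\[
\chi\cos(\lambda\theta^1),\qquad\chi\sin(\lambda\theta^1),\qquad\chi\sin(\lambda\theta^2)
\]
define real even first integrals on $SM$. On their support $V\theta^1\neq0$ and $V\theta^2\neq0$, because $\widetilde M$ has no conjugate points. Integration by parts in the fibers shows that their averages tend to zero in $C^\infty(M)$ as $\lambda\to\infty$.

By lemma~\ref{lem:PU}, averaging maps the Fr\'echet space of real even first integrals onto $C^\infty(M;\R)$. By the open mapping theorem, we can correct the three functions to elements of $\mathcal N$ by terms which tend to zero in $C^\infty(SM)$. For large $\lambda$ the corrected sines have independent differentials at $\gamma_0$. The corrected cosine separates $\gamma_0$ from any geodesic outside the support of $\chi$, and this support can be arbitrarily small.
\end{proof}

\section{Sharpness of the condition on the array}\label{sec:sharp}

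Suppose that $f\in\Hc_m$ vanishes near $A$ and that $If=0$ at all stations in a set $E\subset A$. Then $\omega_f\leq C\dist(\cdot,E)$ on $A$, so lemma~\ref{lem:central} gives $If=0$ whenever~\eqref{eq:carleson} holds. The converse is true already in the Euclidean disc.

\begin{theorem}
Let $M$ be the Euclidean unit disc and let $E\subset A$ be a nonempty closed set for which~\eqref{eq:carleson} fails. There is $f\in\Hc_0$, vanishing near $\partial M$, such that $If=0$ on every chord with an endpoint in $E$ but $If$ is not identically zero.
\end{theorem}

\begin{proof}
Since $\log\dist(\cdot,E)$ is integrable over the circle, there is a holomorphic function $\Theta\not\equiv0$ in the disc which is smooth up to the boundary and vanishes on $E$. This is the smooth version of Carleson's theorem~\cite{Ca,TW}.

Use complex notation. For $\abs y<1$ and $\abs v=1$, the endpoints $x_1,x_2$ of the chord through $y$ with direction $v$ are the two roots of
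\[
x\,\frac{x-y}{1-\bar yx}=v^2.
\]
The left side is a Blaschke product of degree two. For $\abs v<1$ both roots therefore lie in the disc, and the symmetric expression $\Theta(x_1)\Theta(x_2)$ is holomorphic in $v^2$. Take a nonzero $\chi\geq0$ which is smooth and compactly supported in the open disc, and put
\[
f(y,v)=\chi(y)\,\overline{\Theta(x_1)\Theta(x_2)}.
\]
Then $f\in\Hc_0$ and $If=\overline{\Theta(x_1)\Theta(x_2)}\,I\chi$. This vanishes when an endpoint lies in $E$. It does not vanish identically, because the boundary zeros of $\Theta$ have measure zero.
\end{proof}

\end{document}
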